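# A short proof that FO logic on cellular automata orbits equals MSO logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theyssier showed that a class of labeled graphs is MSO-definable if and only if it is defined by a first-order (FO) property of the orbits of a cellular automaton (CA), with effective translations both ways. We give a short self-contained proof, for finite and infinite graphs of arbitrary degree. It uses one local rule with two cases. Under this rule, the number of preimages of a configuration tells whether it codes an assignment of the MSO variables and, if so, which atomic formulas are true. We also recover the refinement for connected graphs, with a FO formula that depends only on the quantifier alternations, and we show that this refinement fails without connectedness.

## 1 Introduction

The global map of a cellular automaton turns the set of configurations into a directed graph, its orbit graph. Injectivity, surjectivity and the existence of a fixed point are FO properties of that graph, and their difficulty depends on the space on which the automaton runs. All FO properties are decidable on $\mathbb Z$ [3], while injectivity is already undecidable on $\mathbb Z^2$ [5]. Muller and Schupp [9] obtained decidability results by expressing such properties in the monadic second-order (MSO) logic of the underlying space. Theyssier [11] established the converse on arbitrary labeled graphs: every MSO property of the space is a FO property of the orbit graph of a suitable CA.

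**Contributions of the paper.** We reprove the three statements that form the main result of [11] (Theorems 4, 8 and 5 of the arXiv version, whose numbering we use):

- a FO sentence $\phi$ and a CA local rule $f$ can be effectively translated into an MSO sentence (Theorem 1);
- an MSO sentence can be effectively translated into a pair $(\phi,f)$ equivalent to it on all graphs (Theorem 2);
- on connected graphs, $\phi$ can be made to depend only on the shape of the quantifier prefix (Theorem 5).

The third statement comes out slightly stronger than in [11], since our quantifier blocks may mix vertex variables and set variables. Beyond prenex normal form and unique factorization of integers, these proofs use no outside result. We also show that the third statement is false on arbitrary graphs (Proposition 7).

**Warmup example.** Take the sentence $\forall x\,\exists x'\ (x\,E\,x')$. Let each vertex hold a word of two letters. The first letters mark a set $U$ of vertices, meant for $x$, and the second letters mark a set $U'$, meant for $x'$. The CA erases the last letter of each word, so choosing a preimage means choosing a third letter at each vertex. We restrict this choice. The number of letters allowed at a vertex has a factor $2$ if the vertex is in $U$, a factor $3$ if it is in $U'$, and a factor $5$ if it is in $U$ and has an edge towards $U'$.

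The configuration then has $6$ or $30$ preimages exactly when $U$ and $U'$ are singletons, and $30$ when the edge is present. With a large alphabet, configurations that contain words of another length have no preimage or more than $30$. So the sentence becomes: *every configuration with $6$ or $30$ preimages has the same image as some configuration with $30$ preimages.*

**Comparison with earlier work.** The only earlier proof we know is that of [11], and we keep several of its ideas: assignments are stored in layers that the CA erases one by one, singletons are detected by counting preimages, and connectedness lets all vertices share a choice. Primes also appear there, to force distinct components to select the same clause of a disjunctive normal form.

That proof builds an assignment block by block, going backwards from a fixed point. It needs local validity conditions, oscillating error states, a singleton gadget inside the orbit for each block of vertex variables, and a separate truth check, which takes three steps on arbitrary graphs. Three changes make these unnecessary.

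1. We quantify only over *complete* assignments and compare them through their images. Well-formedness is thus tested at a single level of the orbit.
2. At that level, the number of preimages is a Gödel number of the set of true atoms. The singleton test for $x$ is just the case of the atom $x=x$.
3. The same count rejects all configurations that are not entirely at that level, so vertices never have to be synchronized.

Alternations of FO quantifiers on orbit graphs were used earlier in [4], to obtain problems on automata networks that are arbitrarily high in the polynomial hierarchy. MSO has also been translated into alternating distributed automata [10] and, recently, into alternating local certification [7]. Those two models come with their own initialization and acceptance mechanisms, which the orbit graph of a CA does not provide.

## 2 Formal definitions

The setting is that of [11].

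**Graphs.** Fix finite label sets $\Sigma$ and $\Delta$. A graph $G=(V,(E_\delta)_{\delta\in\Delta},L)$ has a nonempty, possibly infinite, vertex set $V$, edge relations $E_\delta\subseteq V^2$ and a labeling $L:V\to\Sigma$. If $(v,v')\in E_\delta$, then $v'$ is a *$\delta$-successor* of $v$. Connectedness ignores the labels and directions of edges. For $u\in\Delta^*$, let $\mathcal R^u(v)$ be the set of endpoints of the walks labeled $u$ that start at $v$. For the empty word, $\mathcal R^\epsilon(v)=\{v\}$.

**Cellular automata.** A *configuration* over a finite set $S$ is an element $c$ of $S^V$. Given a radius $r$ and a cap $k\ge1$, the *pattern* of $c$ at $v$ is the map
$$P(c,v):\Delta^{\le r}\times S\to\{0,\dots,k\},\qquad (u,s)\mapsto\min\bigl(k,\ \#\{v'\in\mathcal R^u(v):c_{v'}=s\}\bigr).$$
A *CA local rule* is a table $f:\Sigma\times\{0,\dots,k\}^{\Delta^{\le r}\times S}\to S$. On each graph $G$ it induces the global map $F_{G,f}(c)_v=f(L(v),P(c,v))$.

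We call a function of $(c,v)$ *local* if a finite table, independent of $G$, gives its value from $L(v)$, from $c_v$ and from the set of states of the $\delta$-successors of $v$ for each $\delta$. A local function with values in $S$ is thus given by a CA local rule with $r=k=1$.

The number of preimages of $c$ under the global map is denoted $\deg(c)\in\mathbb N\cup\{\infty\}$.

**Logics.** MSO formulas have vertex variables $x,x',\dots$ and set variables $X,\dots$. Their atoms are $x\,L\,\sigma$ (vertex $x$ has label $\sigma$), $x\,E_\delta\,x'$, $x=x'$ and $x\in X$. The leftmost variable of an atom, always a vertex variable, is its *head*.

FO formulas have variables $y,y',\dots$ ranging over configurations. Their atoms are $y=y'$ and $y\to y'$, the latter meaning $F(y)=y'$ for the global map $F$. For a fixed integer $i$ and a fixed finite set $N\subseteq\mathbb N$, the conditions $F^i(y)=F^i(y')$ and $\deg(y)\in N$ are FO-expressible. We write $\exists y\,[\chi]\ \phi$ for $\exists y\,(\chi\wedge\phi)$, and $\forall y\,[\chi]\ \phi$ for $\forall y\,(\chi\Rightarrow\phi)$.

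## 3 Translation results

### 3.1 From FO/CA pairs to MSO

This direction is the usual coding of colorings by tuples of sets, as in [9, 11].

**Theorem 1.** *From a FO sentence $\phi$ and a CA local rule $f$, one can compute an MSO sentence $\Psi$ such that $F_{G,f}\models\phi\iff G\models\Psi$ for every graph $G$.*

*Proof.* Replace each variable $y$ by set variables $(X^y_s)_{s\in S}$. Restrict its quantifier to the tuples in which every vertex belongs to exactly one set. These tuples correspond bijectively to configurations, and $y=y'$ becomes $\forall x\bigwedge_s(x\in X^y_s\Leftrightarrow x\in X^{y'}_s)$.

The relation $x'\in\mathcal R^u(x)$ is expressed by quantifying over the vertices of a walk. With $p$ more vertex variables, we can say that $\mathcal R^u(x)\cap X^y_s$ has at least $p$ elements. For each pattern $\mu$, a Boolean combination $\Psi^y_\mu(x)$ of these statements, with $|u|\le r$ and $1\le p\le k$, says that $P(y,x)=\mu$. Then $y\to y'$ becomes
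$$\forall x\bigwedge_{\sigma,\mu}\Bigl(\bigl(x\,L\,\sigma\wedge\Psi^y_\mu(x)\bigr)\Rightarrow x\in X^{y'}_{f(\sigma,\mu)}\Bigr).\qquad\square$$

### 3.2 From MSO to FO/CA pairs

We follow the warmup example. One lemma realizes any product of local weights as a number of preimages, and a second one translates the quantifiers. Each of the two theorems of this section then amounts to a choice of weights.

**Theorem 2.** *From an MSO sentence $\Psi$, one can compute a FO sentence $\phi$ and a CA local rule $f$ such that $G\models\Psi\iff F_{G,f}\models\phi$ for every graph $G$.*

Write $\Psi$ in prenex form, with pairwise distinct variables:
$$\Psi=Q_1\bar z_1\ \cdots\ Q_n\bar z_n\ R.$$
Here $R$ is quantifier-free, the $Q_i\in\{\exists,\forall\}$ alternate, and a block $\bar z_i$ may contain variables of both kinds. Let $\Theta$ consist of the atoms of $R$ and of the atoms $x=x$ for all vertex variables $x$ of $\Psi$. A set $t\subseteq\Theta$ *satisfies* $R$ if $R$ evaluates to true when exactly the atoms in $t$ are true. An *assignment* $\alpha$ always gives values to all variables of $\Psi$, and $t(\alpha)$ is the set of atoms of $\Theta$ that it makes true.

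By adding unused set variables, we give all blocks the same length $m$. This changes neither $\Theta$ nor $Q_1\cdots Q_n$, so $m$ can be chosen later, as large as needed.

**Structure of configurations.** Let $K=2^m$, and identify the alphabet $A=\{1,\dots,K\}$ with $\{0,1\}^m$. States will be words over $A$. Let $C_i=(A^i)^V$ be the set of configurations whose words all have length $i$. For $a\in A^V$, we denote by $ca$ the configuration $v\mapsto c_va_v$. The map $\pi$ erases the last letter of a word, with $\pi(\epsilon)=\epsilon$, and acts on configurations vertex by vertex.

If $c\in C_n$ and $z$ is the $j$-th variable of block $i$, put
$$c[z]=\{v\in V:\text{bit $j$ of the $i$-th letter of $c_v$ is }1\}.$$
The *code* of an assignment $\alpha$ is the unique $c^\alpha\in C_n$ with $c^\alpha[X]=\alpha(X)$ and $c^\alpha[x]=\{\alpha(x)\}$ for all variables. So $c\in C_n$ is a code if and only if $|c[x]|=1$ for every vertex variable $x$.

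Let $\theta\in\Theta$ have head $x$. A vertex $v$ is a *witness* of $\theta$ in $c\in C_n$ if $v\in c[x]$ and:

- $L(v)=\sigma$, when $\theta$ is $x\,L\,\sigma$;
- some $\delta$-successor of $v$ lies in $c[z]$, when $\theta$ is $x\,E_\delta\,z$;
- $v\in c[z]$, when $\theta$ is $x=z$ or $x\in z$.

Being a witness is a local property. The witnesses of $x=x$ are the elements of $c[x]$. In a code $c^\alpha$, an atom with head $x$ has the single witness $\alpha(x)$ if it belongs to $t(\alpha)$, and no witness otherwise.

**CA local rule.** Let $h\ge1$, and let $w$ be a local function on configurations over $A^h$ with values in $\{0,\dots,M\}$, where $K>2M$. We call $w$ the *weight*. Extend it to configurations over $A^{\le h}$ by reading shorter words as if they were padded with the letter $1$. Our CA has state set $A^{\le h+1}$ and global map
$$F(d)_v=\begin{cases}\epsilon&\text{if $d_v$ has length $h+1$ and its last letter exceeds $w(\pi(d),v)$,}\\ \pi(d_v)&\text{otherwise.}\end{cases}\tag{1}$$
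This is a local function of $(d,v)$. Hence $F=F_{G,f}$ for a rule $f$ that is independent of $G$ and computable from the table of $w$.

**Lemma 3.** *On every graph:*

1. *if $c\in C_i$ with $1\le i<h$, the preimages of $c$ are exactly the configurations $ca$ with $a\in A^V$;*
2. *if $c\in C_h$, then $\deg(c)=\prod_{v\in V}w(c,v)$;*
3. *if $c\notin C_h$, then $\deg(c)=0$ or $\deg(c)>M$.*

The product is $0$ if some factor is $0$. Otherwise it is $\infty$ if infinitely many factors exceed $1$.

*Proof.* If $\epsilon$ does not occur in $c$, every preimage of $c$ has the form $ca$. When $c\in C_i$ with $i<h$, all of these are preimages. When $c\in C_h$, we have $F(ca)=c$ if and only if $1\le a_v\le w(c,v)$ for all $v$. This proves items 1 and 2.

For item 3, let $F(d)=c$, choose $v$ such that $c_v$ does not have length $h$, and put $u=\pi(d_v)$. Replace $d_v$ by $uj$, for any letter $j>M$. This leaves $\pi(d)$ unchanged, so the image is unchanged outside $v$. It is also unchanged at $v$:

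- if $|u|<h$, the old and the new image at $v$ are both $u$;
- if $|u|=h$, the old one is $\epsilon$ because $c_v\ne u$, and the new one is $\epsilon$ because $j>M$.

Thus $\deg(c)\ge K-M>M$. $\square$

**FO formula.** Assume $h\ge n$. For $1\le i<n$, let $y\sim_i y'$ be the formula $F^{n-i}(y)=F^{n-i}(y')$, and let $y\sim_0y'$ be the constant true. By item 1 of Lemma 3, $F^{n-i}$ keeps the first $i$ letters of each word of a code. So $c^\alpha\sim_ic^\beta$ holds if and only if $\alpha$ and $\beta$ agree on the first $i$ blocks.

Given two FO formulas $\mathtt{code}(y)$ and $\mathtt{sat}(y)$, define
$$\phi_n(y)=\mathtt{sat}(y),\qquad\phi_{i-1}(y)=Q_iy'\,[\mathtt{code}(y')\wedge y'\sim_{i-1}y]\ \phi_i(y')\quad(1\le i\le n).$$
The formula $\phi=\phi_0$ has no free variable.

**Lemma 4.** *Suppose that, on the graph $G$, the formula $\mathtt{code}$ defines the set of codes, and that $\mathtt{sat}(c^\alpha)$ holds exactly when $t(\alpha)$ satisfies $R$. Then $G\models\Psi\iff F\models\phi$.*

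*Proof.* Let $\Psi_i$ be $\Psi$ without its first $i$ quantifier blocks. We show by downward induction on $i$ that, for every assignment $\alpha$,
$$F\models\phi_i(c^\alpha)\iff(G,\alpha)\models\Psi_i.$$
For $i=n$ this is the hypothesis on $\mathtt{sat}$. In $\phi_{i-1}(c^\alpha)$, the variable $y'$ ranges over the codes of the assignments $\beta$ that agree with $\alpha$ on the first $i-1$ blocks. These $\beta$ take all possible values on block $i$, and the truth of $\Psi_i$ does not depend on later blocks. This gives the step from $i$ to $i-1$. Assignments exist since $V\neq\emptyset$, so the case $i=0$ proves the lemma. $\square$

**Correctness of the construction.** It remains to choose the weight and the two formulas.

*Proof of Theorem 2.* Take distinct primes $(p_\theta)_{\theta\in\Theta}$ and put $p_t=\prod_{\theta\in t}p_\theta$ for $t\subseteq\Theta$. Let $h=n$ and $M=p_\Theta$, and choose $m$ with $K>2M$. Let $w(c,v)$ be the product of the $p_\theta$ such that $v$ is a witness of $\theta$ in $c$. By item 2 of Lemma 3,
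$$\deg(c)=\prod_{\theta\in\Theta}p_\theta^{\,\#\{\text{witnesses of $\theta$ in $c$}\}}\qquad\text{for all }c\in C_n.\tag{2}$$
Define
$$\begin{aligned}\mathtt{code}(y)&:\quad\deg(y)\in\{p_t:\ t\text{ contains all the atoms }x=x\},\\ \mathtt{sat}(y)&:\quad\deg(y)\in\{p_t:\ t\text{ satisfies }R\}.\end{aligned}$$

By (2), $\deg(c^\alpha)=p_{t(\alpha)}$. So $c^\alpha$ satisfies $\mathtt{code}$ and, by unique factorization, it satisfies $\mathtt{sat}$ exactly when $t(\alpha)$ satisfies $R$.

Conversely, let $c$ be any configuration satisfying $\mathtt{code}$. Then $1\le\deg(c)\le M$, so $c\in C_n$ by item 3 of Lemma 3. By (2), each atom $x=x$ has exactly one witness, so $c$ is a code. Lemma 4 concludes. $\square$

**Fixing the formula on connected graphs.** We call $Q_1\cdots Q_n$ the *alternation word* of the prenex sentence $\Psi$. The *prefix signature* of [11] records in addition the changes between vertex and set quantifiers along the prefix. It determines the alternation word, so the next theorem contains [11, Theorem 5].

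**Theorem 5.** *From an MSO sentence $\Psi$, one can compute a FO sentence $\phi$ and a CA local rule $f$ such that:*

1. *$G\models\Psi\iff F_{G,f}\models\phi$ for every connected graph $G$;*
2. *if $\Psi$ is prenex, then $\phi$ depends only on its alternation word.*

We need formulas $\mathtt{code}$ and $\mathtt{sat}$ that are independent of $\Psi$. For this we add one letter, common to all vertices. It guesses the set of true atoms and, like the choice layers of [11], selects one vertex variable to be counted.

*Proof.* Let $h=n+1$ and $M=3$. Choose $m\ge3$ large enough that there is a map from $A$ onto the pairs $(t,x)$, where $t\subseteq\Theta$ and $x$ is a vertex variable. Fix such a map, and say that a letter *names* its image. Put $b(t)=2$ if $t$ satisfies $R$, and $b(t)=3$ otherwise.

Say that $t$ *fits* $c\in C_n$ *at* $v$ if, for every $\theta\in\Theta$ whose head $x'$ satisfies $v\in c[x']$, we have $\theta\in t$ exactly when $v$ is a witness of $\theta$. Say that $t$ *fits* $c$ if it does so at every vertex. Exactly one set fits a code $c^\alpha$, namely $t(\alpha)$.

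For $c\in C_n$ and $a\in A^V$, with $(t,x)$ the pair named by $a_v$, define the local weight
$$w(ca,v)=\begin{cases}0&\text{if $t$ does not fit $c$ at $v$, or $a_{v'}\ne a_v$ for some successor $v'$ of $v$,}\\ b(t)&\text{otherwise, if }v\in c[x],\\ 1&\text{otherwise.}\end{cases}$$
For any configuration $c$, let $D(c)$ be the set of nonzero values of $\deg$ on the preimages of $c$. On a connected graph, a nonconstant $a$ differs at the two ends of some edge, which produces a zero weight. Items 1 and 2 of Lemma 3 therefore give
$$D(c)=\bigl\{b(t)^{|c[x]|}:\ t\text{ fits }c,\ x\text{ is a vertex variable}\bigr\}\qquad\text{for all }c\in C_n.\tag{3}$$
For $b\in\{2,3\}$, the condition $D(y)=\{b\}$ is expressed by
$$\bigl(\exists y'\,[y'\to y]\ \deg(y')=b\bigr)\ \wedge\ \bigl(\forall y'\,[y'\to y]\ \deg(y')\in\{0,b\}\bigr).$$
Let $\mathtt{code}(y)$ say that $D(y)=\{2\}$ or $D(y)=\{3\}$, and let $\mathtt{sat}(y)$ say that $D(y)=\{2\}$.

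By (3), $D(c^\alpha)=\{b(t(\alpha))\}$. So $c^\alpha$ satisfies $\mathtt{code}$, and it satisfies $\mathtt{sat}$ exactly when $t(\alpha)$ satisfies $R$.

Conversely, let $c$ satisfy $\mathtt{code}$. It has a preimage $d$ with $\deg(d)\in\{2,3\}$. Then $d\in C_{n+1}$ by item 3 of Lemma 3, and $c\in C_n$ by item 1. By (3), some $t$ fits $c$, and $b(t)^{|c[x]|}\in\{2,3\}$ for every vertex variable $x$. This forces $|c[x]|=1$, so $c$ is a code.

Lemma 4 now gives the first claim. The second holds because $\phi$ is built only from $Q_1\cdots Q_n$ and the two fixed formulas $\mathtt{code}$ and $\mathtt{sat}$. $\square$

**Remark (disconnected graphs).** Item 3 of Lemma 3 also settles a point that needs an additional argument in [11]. Lemma 9 there states that the quantified configurations have the same number of layers at all vertices. Suppose however that the prefix begins with two set quantifiers and that the graph has two components. A fixed point of that construction then has a preimage with one layer on the first component and two on the second, and neither the local tests nor the FO guard exclude it.

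**Remark (the empty graph).** If the empty graph is admitted, it is the only graph on which rule (1) has a single configuration. So $\phi$ can detect it by $\forall y\,\forall y'\ y=y'$ and treat it separately. The truth value of a prenex sentence on that graph is given by its leftmost vertex quantifier. Theorem 2 therefore remains true, and so does Theorem 5 with the prefix signature in place of the alternation word.

## 4 Consequences and limits

Theorems 1 and 2 give the equivalence announced in the title.

**Corollary 6** ([11]). *MSO sentences and pairs $(\phi,f)$ define the same classes of graphs. On each fixed graph, the two model checking problems are many-one equivalent.*

One could hope to merge Theorems 2 and 5 into a single statement on all graphs. This is impossible. The sentences $\exists x_1\cdots\exists x_\ell\bigwedge_{i<j}x_i\ne x_j$ for $\ell\ge2$ share one prefix signature, but no FO sentence serves for all of them.

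**Proposition 7.** *For every FO sentence $\phi$ there is an $\ell\ge2$ such that no CA local rule $f$ satisfies $F_{G,f}\models\phi\iff|V|\ge\ell$ on all finite edgeless graphs.*

*Proof.* Let $q$ be the quantifier rank of $\phi$. For structures with one binary relation, let $\equiv_q$ mean agreement on all sentences of rank at most $q$. This equivalence has a finite number $T$ of classes, and it holds exactly when Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game [1]. Playing coordinatewise shows that it is preserved by direct products, a fact that goes back to [8, 2].

Put $\ell=T+1$ and suppose that $f$ exists. On an isolated vertex with a fixed label, $f$ acts as a map $g:S\to S$. On $N$ such vertices, the orbit graph is the direct power $\mathfrak A^N$, where $\mathfrak A$ is the graph of $g$. There are $1\le i<j\le\ell$ with $\mathfrak A^i\equiv_q\mathfrak A^j$. Multiplying repeatedly by $\mathfrak A^{j-i}$ gives $\mathfrak A^i\equiv_q\mathfrak A^{i+e(j-i)}$ for all $e\ge0$. But $\phi$ fails in $\mathfrak A^i$, since $i<\ell$, and it holds in all large powers. $\square$

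## 5 Perspectives

We made no attempt to keep the translations small. The formula of Theorem 2 counts preimages up to a product of $|\Theta|$ primes, whereas Proposition 7 only shows that its quantifier rank cannot be bounded in terms of the prefix signature. The optimal growth remains to be determined.

On connected graphs, Theorem 5 adds only a bounded number of quantifier alternations to those of $\Psi$. It would be interesting to know the least possible overhead, and whether the two alternation hierarchies match level by level on Cayley graphs.
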